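# The Finite-Width Correction to Average Cluster Numbers in Bond Percolation on Lattice Strips

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how the average number of clusters per site, $\langle k\rangle$, on an infinitely long strip of width $L$ approaches its two-dimensional value. The results hold for bond percolation on the square, triangular, honeycomb, and kagomé lattices at every noncritical occupation probability $p$. For periodic transverse boundary conditions we prove that the excess equals, up to an exponentially small relative error, a single integral built from the planar pair connectivity. It decays as $L^{-3/2}e^{-L/\xi}$ with an explicit amplitude. On the square lattice this integral also yields the small-$p$ series through order $p^{2L-1}$ for every $L$. For free boundary conditions we give an identity valid for all $L$ and $p$, which proves that $\langle k\rangle$ decreases strictly with the width.

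## I. Introduction

Percolation describes how long-range connectivity arises in a random medium. In the bond problem, each bond of a lattice $\Lambda$ is occupied independently with probability $p$, and an infinite cluster appears when $p$ exceeds a threshold $p_c$. The average number of clusters per site, $\langle k\rangle$, with isolated sites included, plays the role of a free energy [3,4]. No closed form for it as a function of $p$ is known on the standard planar lattices.

Chang and Shrock [1] calculated this quantity on infinitely long strips of small width. In every case they found that it decreases with the width, and they used this as a hypothesis to bound the kagomé value. They later proved that the strip result is always rational in $p$ and obtained it for further widths [2]. The sharp results for large width concern the single point $p=p_c$. There Kleban and Ziff predicted a universal correction proportional to $L^{-2}$ [5,6], and Povolotsky and Trofimova obtained exact cluster densities on square-lattice cylinders [7]. The critical region was studied by series and simulation in Ref. [8]. To our knowledge, the finite-width correction has not been determined for any fixed $p\ne p_c$.

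In this paper we determine it for all such $p$. We write $\langle k\rangle_{L,P}$ and $\langle k\rangle_{L,F}$ for strips with periodic and free transverse boundary conditions, and $\langle k\rangle$ for the plane. The coordinate $x$ runs along the strip and $y$ runs across it. Both are measured in lattice periods, and a unit cell contains $n_0$ sites (Sec. II A).

Let $\Gamma$ denote the lattice $\Lambda$ at probability $p$ if $p<p_c$, and the dual lattice $\Lambda^*$ at probability $1-p$ if $p>p_c$. Let $G(x,n)$ be the probability, on the infinite planar lattice $\Gamma$, that a reference site $o$ is connected to $o+(x,n)$. Define

$$
m=\xi^{-1}=-\lim_{n\to\infty}\frac{\ln G(0,n)}{n},\qquad
\hat G_n(\theta)=\sum_x G(x,n)e^{i\theta x}.
\tag{1.1}
$$

**Theorem.** *Let $\Lambda$ be the square, triangular, honeycomb, or kagomé lattice, and let $0<p<1$ with $p\ne p_c$. There are $\delta,c,\sigma>0$ such that $\lambda(\theta)=\lim_{n\to\infty}\hat G_{n+1}(\theta)/\hat G_n(\theta)$ exists for $|\theta|\le\delta$, with $\ln\lambda(\theta)=-m-\frac12\sigma^2\theta^2+O(\theta^4)$, and*

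$$
n_0L\big[\langle k\rangle_{L,P}-\langle k\rangle\big]
=\int_{-\delta}^{\delta}\frac{d\theta}{2\pi}\,\lambda(\theta)^L+O\big(e^{-(m+c)L}\big).
\tag{1.2}
$$

*In particular,*

$$
\langle k\rangle_{L,P}-\langle k\rangle
=\frac{e^{-L/\xi}}{n_0\sqrt{2\pi\sigma^2}\;L^{3/2}}\,\big[1+O(L^{-1})\big].
\tag{1.3}
$$

The integral in Eq. (1.2) has coefficient exactly one on all four lattices and in both phases. Formulas of this kind are familiar in massive field theory, where they describe one particle traveling around the periodic direction [9]. They also appear as the large-volume limit of the thermodynamic Bethe ansatz, which was applied to the scaling Potts model in Ref. [10]. Those arguments are not proofs for lattice percolation.

Our proof adapts to the cylinder the renewal method that Campanino, Chayes, and Chayes, and later Campanino and Ioffe, developed for the pair connectivity [11,12]. The additional steps are a duality argument that isolates the winding clusters, an exact cyclic count of these clusters, and a mass-gap estimate on the cylinder.

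Throughout, $C$ and $c$ are positive constants that may change from line to line. They may depend on $\Lambda$ and $p$, but not on the width.

## II. Calculational Method

### A. Lattices and strips

We draw $\Lambda$ and $\Lambda^*$ with their full symmetry. The duals are the square, honeycomb, triangular, and dice lattices. Choose a primitive translation parallel to a mirror line, and a primitive translation perpendicular to it. Scale the coordinates so that these are $(0,1)$ and $(1,0)$, respectively. The periodic strip of width $L$ is the cylinder obtained by identifying $(x,y)$ with $(x,y+L)$.

In the notation of Refs. [1,2], the pair $(n_0,L)$ is $(1,L_y)$ for the square lattice, $(2,L_y)$ for the triangular lattice, and $(4,L_y/2)$ for the honeycomb lattice. For the kagomé lattice either family of mirror lines may be used.

In every case $\Gamma$ has a site lying on a horizontal or vertical mirror line. We take such a site as the origin $o$.

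### B. Cluster weights

Let $\mathcal C_v$ be the cluster of a site $v$, and let $|\mathcal C_v|$ be its number of sites. The number of clusters per cell is [4]

$$
\kappa=\sum_{v\in{\rm cell}}\mathbb E\big[1/|\mathcal C_v|\big],
\tag{2.1}
$$

with $1/\infty=0$. The same formula on the cylinder defines $\kappa_L$.

A finite connected subgraph $A$ is a cluster with probability

$$
w(A)=\prod_{e\in A}p_e\prod_{e\in\partial A}(1-p_e).
\tag{2.2}
$$

Here $p_e$ is the occupation probability of the bond $e$, and $\partial A$ is the set of bonds that touch $A$ but do not belong to it. The density of clusters of a given kind is the sum of $w(A)$ over the translation classes of such subgraphs.

### C. Duality

Declare a dual bond occupied when the bond that it crosses is vacant. The faces of the occupied subgraph then correspond to dual clusters. Euler's formula gives the Sykes–Essam relation [3]

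$$
\kappa=n_0-pe_0+\kappa^*,\qquad \kappa_L=n_0-pe_0+\kappa_L^*,
\tag{2.3}
$$

where $e_0$ is the number of bonds per cell and an asterisk refers to finite dual clusters. The second equation follows by applying Euler's formula to a finite section of the cylinder, whose two ends contribute an error independent of its length. Hence

$$
\Delta_L\equiv n_0\big[\langle k\rangle_{L,P}-\langle k\rangle\big]=\kappa_L-\kappa=\kappa_L^*-\kappa^* .
\tag{2.4}
$$

We may therefore calculate $\Delta_L$ from the dual clusters of $\Gamma$, whichever side of $p_c$ we are on.

## III. Some Basic Properties of $\langle k\rangle$

A cluster on the cylinder is stochastically smaller than the corresponding cluster in the plane. We recall the coupling that shows this [13]. Explore the cluster of $v$ on the cylinder by testing, one at a time, untested bonds that lead from a reached site to an unreached site. Keep a lift to the plane of every reached site. Decide each test by the state of the lifted bond attached to that lift. Distinct bonds have distinct lifts, so the tests are independent and have the correct probabilities. The lifted sites all belong to the planar cluster. Thus

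$$
|\mathcal C_v|_{\rm cylinder}\le|\mathcal C_v|_{\rm plane}.
\tag{3.1}
$$

The inequality is strict if the planar cluster is finite and contains two sites with the same projection. This has positive probability. The same reasoning applies to the cylinder of width $jL$, which covers that of width $L$. Equation (2.1) therefore gives, for all $0<p<1$,

$$
\langle k\rangle_{L,P}>\langle k\rangle_{jL,P}>\langle k\rangle,\qquad j=2,3,\dots
\tag{3.2}
$$

The argument works for the quotient by any translation. In particular, the kagomé bound $\langle k\rangle<\langle k\rangle_{kag,2_P}\simeq0.11149$ at $p=p_c$, obtained conditionally in Ref. [1], needs no monotonicity hypothesis.

## IV. Relevant Results for Bond Percolation on Two-Dimensional Lattices

### A. Exponential decay

We use the Harris and van den Berg–Kesten (BK) inequalities [14] and two further published facts.

1. For these lattices, $p_c(\Lambda)+p_c(\Lambda^*)=1$ [15]. Thus $\Gamma$ is subcritical.
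2. The cluster size in subcritical percolation on a periodic lattice has an exponential tail [16,17].

By Eq. (3.1), it follows that

$$
\mathbb P(|\mathcal C_v|\ge s)\le Ce^{-cs}
\tag{4.1}
$$

on $\Gamma$ and on all of its cylinders, with the same constants.

Let $\ell_j$ be the line $y=j$, with $j$ an integer. It is convenient that no bond cross these lines. We therefore divide each bond of $\Gamma$ at its crossing points. If this produces $s$ parts, each is occupied independently with probability $p_e^{1/s}$, and the original bond counts as occupied when all of its parts are.

This subdivision leaves unchanged the function $G$, the occupied circuits, and the number of clusters that wind around a cylinder. Cluster sizes change by at most a bounded factor, so Eq. (4.1) still holds. Dual clusters always refer to the undivided lattice.

The faces of the undivided lattice are strictly convex, so every site has a neighbor strictly above it and one strictly below it. By periodicity, any two sites are joined by a path that stays within a bounded distance of the segment between them. Consequently, the half-planes $y>0$ and $y<0$ each induce a connected subgraph.

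### B. The pair connectivity

The Harris inequality gives $G(x,n)G(x',n')\le G(x+x',n+n')$. Hence the limit $m$ in Eq. (1.1) exists and $G(0,n)\le e^{-mn}$. By Eq. (4.1), $0<m<\infty$.

The mirror through $o$ makes $G$ even in $x$. Therefore $G(x,n)^2\le G(0,2n)\le e^{-2mn}$. Applying the Harris inequality once more, we find that any two sites at vertical distance $n$ are connected with probability at most $Ce^{-mn}$.

We now fix $M$ so large that, in the plane and on every cylinder,

$$
\mathbb P(|\mathcal C_v|>Mn)\le Ce^{-3mn}.
\tag{4.2}
$$

Let $g(n)$ be the largest probability, over sites $v\in\ell_0$ and both signs, that $v$ is connected to $\ell_{\pm n}$ in the plane. We sum the two-site bound over endpoints within distance $Cn$ of $v$ and use Eq. (4.1) for the others. This gives

$$
g(n)\le Cne^{-mn},\qquad \hat G_n(0)\le Cne^{-mn}\qquad(n\ge1).
\tag{4.3}
$$

## V. Strips with Periodic Transverse Boundary Conditions

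### A. Reduction to winding clusters

A cluster on the cylinder is *winding* if it contains a closed path that goes around the cylinder. Let $W_L$ be the number of winding clusters of $\Gamma$ per unit length. We first show that

$$
L\Delta_L=W_L+O\big(L^6e^{-2mL}\big).
\tag{5.1}
$$

We sort the dual clusters in Eq. (2.4) into three kinds.

*Winding dual clusters.* Two distinct winding clusters are separated by a winding dual cluster, and conversely. The two types thus alternate along the cylinder. The winding dual clusters contribute exactly $W_L/L$ to $\kappa_L^*$.

*Short dual clusters.* Define the height of a finite planar dual cluster as the vertical extent of the union of the faces that it occupies. For a nonwinding dual cluster on the cylinder, use a lift to the plane. If the height is less than $L$, this union of faces projects injectively to the cylinder. Such dual clusters therefore have the same shapes and weights in both geometries, and they cancel in $\kappa_L^*-\kappa^*$.

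*Tall dual clusters.* Suppose that the height is at least $L$. The outer boundary of the union of faces, after lifting if necessary, is an occupied circuit of the same height. Its two sides contain bond-disjoint crossings of some band $j\le y\le j+L-1$. This band embeds in the cylinder.

Assign to each tall dual cluster one bond of this circuit. A bond is assigned at most twice. It is thus enough to bound the probability that the cluster containing a given bond has such a double crossing. If that cluster has at most $ML$ sites, there are at most $CL$ choices for the band and $CL^2$ choices for the two starting sites. By the BK inequality and Eqs. (4.2) and (4.3), the density per cell of tall dual clusters is at most

$$
Ce^{-3mL}+CL^3g(L-1)^2\le CL^5e^{-2mL}
$$

in either geometry. This proves Eq. (5.1).

We shall also need the rough lower bound

$$
W_L\ge e^{-mL-o(L)}.
\tag{5.2}
$$

Given $\epsilon>0$, choose $n$ and a finite box in which $o$ is connected to $o+(0,n)$ with probability at least $e^{-(m+\epsilon)n}$. Place $\lfloor L/n\rfloor$ translates of this event around the cylinder, and close the remaining gap with a path of bounded length. By the Harris inequality, $\mathcal C_o$ winds with probability at least $c_\epsilon e^{-(m+\epsilon)L}$. Since $W_L\ge\mathbb E[1/|\mathcal C_o|;\ \mathcal C_o\text{ winds}]$, Eq. (5.2) follows from Eq. (4.2).

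### B. Breaks and irreducible bridges

A connected subgraph has a *break* at $j$ if it meets $\ell_j$ in exactly one site, and this site belongs to $o+\mathbb Z^2$. The Appendix proves that clusters without breaks are exponentially rare.

**Lemma.** *There are $C,c>0$ such that each of the following events has probability at most $Ce^{-(m+c)n}$.*

*(a) In the plane, $\mathcal C_o$ meets $\ell_n$ and has no break at any $j$ with $0<j<n$.*

*(b) On the cylinder of width $n$, the cluster of a given site $v\in\ell_0$ winds and has no break.*

A *bridge* of displacement $(x,n)$, $n\ge1$, is a finite connected subgraph of the slab $0\le y\le n$ that meets $\ell_0$ only at $o$ and meets $\ell_n$ only at $o+(x,n)$. Its weight is the product (2.2) restricted to the bonds of the slab, omitting bonds that lie along $\ell_n$. A bridge is *irreducible* if it has no break at any $j$ with $0<j<n$.

Let $u(x,n)$ and $f(x,n)$ be the total weights of all bridges and of irreducible bridges, respectively. Both are even in $x$, and $f\le u\le G$.

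Cutting a subgraph at a break leaves two connected parts. No bond crosses the line, so every factor of the weight belongs to exactly one part. Hence

$$
u=\sum_{r\ge1}f^{*r},
\tag{5.3}
$$

where $f^{*r}$ is the $r$-fold convolution of $f$.

The weight of a bridge differs from its weight as a cluster by a constant factor. Part (a) of the Lemma thus gives $f(x,n)\le Ce^{-(m+c)n}$. Equation (4.1) gives $f(x,n)\le Ce^{-c|x|}$. A weighted geometric mean of these two bounds yields

$$
f(x,n)\,e^{mn}\le Ce^{-c(n+|x|)}.
\tag{5.4}
$$

Therefore

$$
F(z,\theta)=\sum_{x,n}f(x,n)z^ne^{i\theta x}
\tag{5.5}
$$

is analytic for $|z|<e^{m+c}$ and $|{\rm Im}\,\theta|<c$.

### C. The density of winding clusters

Cut a winding cluster at one of its breaks. The result is a translate of a bridge of displacement $(0,L)$. It is connected because every winding path must pass through the break. Conversely, each such bridge closes up into a winding cluster of the same weight.

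A winding cluster with $r$ breaks can be cut in $r$ ways, and the cut can lie on any of $L$ lines. The density of winding clusters having at least one break is therefore exactly

$$
W_L^{\rm br}=L\sum_{r\ge1}\frac{f^{*r}(0,L)}{r}
=\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\oint\frac{dz}{2\pi i}\,z^{-L}\,\frac{\partial_zF}{1-F},
\tag{5.6}
$$

where the contour is a small circle about $z=0$. Every winding cluster meets $\ell_0$, so part (b) of the Lemma gives

$$
W_L=W_L^{\rm br}+O\big(e^{-(m+c)L}\big).
\tag{5.7}
$$

We next show that $F(e^m,0)=1$. By Eq. (4.3), the generating function of $u$ converges for $0<z<e^m$. Equation (5.3) then implies $F(e^m,0)\le1$. If this inequality were strict, Eq. (5.4) would make the generating function of $u$ converge beyond $e^m$. This would give $W_L^{\rm br}\le Lu(0,L)\le Ce^{-(m+c)L}$, contradicting Eqs. (5.2) and (5.7).

Thus $f(x,n)e^{mn}$ is a probability distribution. Its support generates $\mathbb Z^2$, because the connectivity properties in Sec. IV A give $u(x,n)>0$ for every $x$ once $n$ is large. It follows that, for $|z|\le e^m$ and $|\theta|\le\pi$, the equation $F=1$ holds only at $(z,\theta)=(e^m,0)$. This zero of $1-F$ is simple, since $\partial_zF>0$ there.

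By compactness and the implicit function theorem, there is a $\delta>0$ with the following properties.

- For $|\theta|\le\delta$, the function $1-F$ has exactly one zero in a fixed disk of radius greater than $e^m$. This zero is simple and stays away from the boundary of the disk. We call it $1/\lambda(\theta)$.
- For $\delta\le|\theta|\le\pi$, the function $1-F$ has no zero in some fixed disk of radius greater than $e^m$.

Because $f$ is even in $x$, the function $\lambda$ is real, even, and analytic. It satisfies $\lambda(\theta)<e^{-m}$ for $\theta\neq0$. Differentiating $F(1/\lambda,\theta)=1$ twice gives the expansion of $\ln\lambda$ stated in the Theorem, with

$$
\sigma^2=\frac{\sum_{x,n}x^2f(x,n)e^{mn}}{\sum_{x,n}n\,f(x,n)e^{mn}}>0 .
\tag{5.8}
$$

Now expand the contour in Eq. (5.6) beyond $|z|=e^m$. At a simple zero of $1-F$, the logarithmic derivative $\partial_zF/(1-F)$ has residue $-1$, regardless of the other properties of $F$. Hence

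$$
W_L^{\rm br}=\int_{-\delta}^{\delta}\frac{d\theta}{2\pi}\,\lambda(\theta)^L+O\big(e^{-(m+c)L}\big).
\tag{5.9}
$$

Together with Eqs. (5.1) and (5.7), this gives Eq. (1.2). Laplace's method then gives Eq. (1.3).

### D. Identification of $\lambda(\theta)$

It remains to express $\lambda$ through $G$. Consider a planar cluster containing $o$ and $o+(x,n)$. If it has breaks strictly between $0$ and $n$, cut it at the first and last of them. This gives

$$
\sum_{n\ge1}\hat G_n(\theta)z^n=R_0+\frac{R_-R_+}{1-F}.
\tag{5.10}
$$

Here $R_0$ is the generating function of clusters with no such break, and $R_-$ and $R_+$ are those of the initial and final parts.

Up to a constant factor and a translation, each coefficient of $R_0$ or $R_\pm$ is bounded both by the probability in part (a) of the Lemma and by $G(x,n)$. These coefficients therefore obey Eq. (5.4), and the three functions are analytic in a domain of the same form as that of $F$. Moreover, $R_\pm(e^m,0)>0$. Taking the residue at $z=1/\lambda(\theta)$, we obtain

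$$
\hat G_n(\theta)=\Psi(\theta)\lambda(\theta)^n+O\big(e^{-(m+c)n}\big),
\tag{5.11}
$$

with $\Psi$ analytic and $\Psi(0)>0$.

Decrease $\delta$ until $\Psi\ne0$ and $\lambda>e^{-m-c}$ on $[-\delta,\delta]$. This affects only the error term of Eq. (1.2). Then $\hat G_{n+1}/\hat G_n\to\lambda$, which completes the proof of the Theorem.

Equation (5.11) also holds for small complex $\theta$, so it may be differentiated. This gives

$$
\sigma^2=\lim_{n\to\infty}\frac1n\,\frac{\sum_xx^2G(x,n)}{\sum_xG(x,n)}.
\tag{5.12}
$$

Thus $\sigma^2$ is the diffusion constant for the sideways wandering of a long connection in the plane.

### E. Series expansions for the square lattice

For the square lattice, wrapped along a lattice axis, the error can be made explicit. For each fixed $L\ge2$, as $p\to0$,

$$
L\big[\langle k\rangle_{L,P}-\langle k\rangle\big]
=\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,\lambda(\theta)^L+O(p^{2L}).
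\tag{5.13}
$$

To see this, we examine the three sources of error.

1. The circuit around a tall dual cluster uses two vertical bonds in each of $L$ consecutive layers. These bonds remain distinct on the cylinder, so the contribution is $O(p^{2L})$.
2. A winding cluster without a break has at least two sites on each line and contains a closed path. It therefore has at least $2L$ bonds, and its contribution is also $O(p^{2L})$.
3. An irreducible bridge of height $n$ has at least $2n-1$ bonds. Hence $f_n(\theta)\equiv\sum_xf(x,n)e^{i\theta x}$ satisfies $|f_n|\le(Cp)^{2n-1}$. On the circle $|z|=\epsilon/p^2$, with $\epsilon$ small and fixed, the term $f_1z=p(1-p)^2z$ dominates $1-F$. By Rouché's theorem there is exactly one zero inside this circle, for every real $\theta$. Since $z\,\partial_zF/(1-F)$ is bounded on the circle, the remaining contour integral in Eq. (5.6) is $O(p^{2L})$.

The first terms of $\lambda$ can be found by hand. Put $t=2\cos\theta$.

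An irreducible bridge of height 2 meets the middle line in an interval of $s\ge2$ sites. It has weight $p^{s+1}(1-p)^{2s+2}$, and it may enter and leave the interval at any of its sites.

A minimal irreducible bridge of height 3 has two adjacent sites on each interior line. These four sites are joined either by two horizontal bonds and one vertical bond, or, in two ways, by one horizontal bond and two vertical bonds. Thus

$$
\begin{aligned}
f_2&=p^3(1-p)^6(2+t)+p^4(1+t)^2+O(p^5),\\
f_3&=p^5\big[(2+t)^2+2(2+t)\big]+O(p^6).
\end{aligned}
\tag{5.14}
$$

Solving $\lambda=f_1+f_2/\lambda+f_3/\lambda^2+\cdots$ gives

$$
\lambda(\theta)=p+2p^2\cos\theta+2p^3\cos2\theta+O(p^4).
\tag{5.15}
$$

Consequently, for every $L\ge3$,

$$
\langle k\rangle_{L,P}-\langle k\rangle=\frac{p^L}{L}\big[1+L(L-1)p^2+O(p^3)\big].
\tag{5.16}
$$

The series of Ref. [1] give the differences $\frac12p^2+p^4+O(p^5)$ for $L=2$ and $\frac13p^3+O(p^5)$ for $L=3$. Both agree with Eq. (5.13). By Eq. (2.4) and self-duality, the expansion of the difference about $p=1$ is obtained by replacing $p$ with $1-p$.

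### F. Poles in the complex $p$ plane

Every $p_0\in(0,1)$ other than $p_c$ has a complex neighborhood, independent of $L$, that contains no pole of $\langle k\rangle_{L,P}$. This follows from Kesten's analyticity argument [16] and the uniformity of Eq. (4.1).

Suppose first that $p_0<p_c$, and write Eq. (2.1) on the undivided cylinder as a sum of terms $w(A)/|A|$. For complex $p$ with $|p-p_0|<\epsilon\min(p_0,1-p_0)$, we have

$$
|w_p(A)|\le(1+\epsilon)^{6|A|}w_{p_0}(A),
$$

since no site has more than six bonds. For small $\epsilon$, the sum therefore converges uniformly in both $p$ and $L$. For $p_0>p_c$, apply the same argument to $\Lambda^*$ and use Eq. (2.3).

## VI. Strips with Free Transverse Boundary Conditions

The free strips of Ref. [1] consist of $L$ infinite rows, with $L-1$ layers of faces between them. All layers of the planar lattice are translates of one another. The numbers of sites and bonds per longitudinal period have the form $n_L=n'L+n''$ and $e_L=e'L+e''$.

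Let $\nu_h$ be the number per period, in the plane, of finite dual clusters that occupy exactly $h$ consecutive layers, starting from a prescribed layer. The sum $\sum_hh\nu_h$ is finite, since it counts the finite dual clusters that meet a given layer. For every $L\ge1$ and $0<p<1$ we have

$$
n_L\big[\langle k\rangle_{L,F}-\langle k\rangle\big]=s(p)+\sum_{h>L}(h-L)\,\nu_h,\qquad s(p)>0,
\tag{6.1}
$$

where $s(p)$ is independent of $L$.

To prove this, note that the bounded faces of the occupied subgraph of the strip correspond to the dual clusters confined to its $L-1$ layers. Such a cluster has the same weight as in the plane. If it occupies $h$ layers, it has $L-h$ possible vertical positions. Euler's formula thus gives

$$
n_L\langle k\rangle_{L,F}=n_L-pe_L+\sum_{h<L}(L-h)\,\nu_h .
\tag{6.2}
$$

This is a one-directional form of the counting used in the finite-lattice method [18]. In the plane, Eq. (2.3) reads $n'\langle k\rangle=n'-pe'+\sum_h\nu_h$. Subtraction gives Eq. (6.1), with

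$$
s(p)=n''(1-\langle k\rangle)-pe''-\sum_hh\nu_h .
$$

It remains to show that $s(p)>0$. All sites of $\Lambda$ are equivalent. The left side of Eq. (6.1) is therefore a sum, over the sites in one period, of the differences

$$
\mathbb E_{\rm strip}[1/|\mathcal C_v|]-\mathbb E_{\rm plane}[1/|\mathcal C_v|].
$$

Each difference is nonnegative, because the strip is a subgraph of the plane. For a boundary site, the difference is at least half the probability that the site is isolated in the strip but not in the plane. This is bounded below independently of $L$. Letting $L\to\infty$ gives $s(p)>0$.

The right side of Eq. (6.1) is positive and nonincreasing in $L$, whereas $n_L$ is strictly increasing. Hence

$$
\langle k\rangle_{L,F}>\langle k\rangle_{L+1,F}>\langle k\rangle
\tag{6.3}
$$

for all $L\ge1$ and all $0<p<1$, including $p_c$.

For $p\ne p_c$, the sum in Eq. (6.1) is exponentially small in $L$. Indeed, either the dual cluster or the circuit surrounding it lies in the subcritical lattice, and Eq. (4.1) applies.

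As a check, on the square lattice

$$
\nu_1=\sum_{j\ge1}p^{2j+2}(1-p)^{j-1}=\frac{p^4}{1-p^2+p^3}.
$$

Equation (6.2) then gives $\langle k\rangle_{2,F}=1-\frac32p+\frac12\nu_1$, which equals the expression found in Ref. [1].

## VII. Discussion

We collect the consequences and the limitations of these results.

- Away from $p_c$, periodic boundary conditions give exponential convergence to the planar value, at the rate set by the correlation length of the subcritical lattice. Free boundary conditions give a correction of order $1/L$. This quantifies the faster convergence of periodic strips noted in Ref. [1].

- The amplitude in Eq. (1.3) depends only on the diffusion constant $\sigma^2$. The nonuniversal factor $\Psi$ in Eq. (5.11) comes from the two ends of an open connection, and a winding cluster has no such ends.

- The decrease with width observed in Ref. [1] is established for all free strips. For periodic strips it holds for every $p$ when one width divides the other. For each $p\ne p_c$ it also holds between all sufficiently large consecutive widths, since Eq. (1.3) gives $\Delta_{L+1}/\Delta_L\to e^{-1/\xi}$. We have not proved it for every pair of consecutive periodic widths, and we have not treated self-dual strips.

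- On periodic strips, $p_c$ is the only point of $(0,1)$ at which the poles of the rational functions of Refs. [1,2] can accumulate. We have not shown that they do accumulate there.

- Our constants are not uniform as $p\to p_c$. Formally inserting the isotropic dispersion $\lambda=\exp(-\sqrt{m^2+\theta^2})$ into Eq. (1.2) gives $(m/\pi)K_1(mL)$, the one-particle term expected from field theory [9,10]. A proof of this scaling form by the present method would require uniform estimates of the kind developed in Ref. [19].

## VIII. Conclusions

We have obtained the exact leading finite-width correction to the average cluster number, including its amplitude, for all noncritical $p$ on the square, triangular, honeycomb, and kagomé lattices. For periodic strips it is determined by the planar pair connectivity alone. For free strips we have proved strict monotonicity in the width at every $p$. These results extend the width-by-width calculations of Refs. [1,2] to strips of arbitrarily large width and complement what is known at the threshold.

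## Appendix: Proof of the Lemma

We treat both parts together. In case (a), put $v=o$ and let $\mathcal A$ be the set of finite connected subgraphs that contain $v$ and meet $\ell_n$. In case (b), let $\mathcal A$ be the set of finite winding connected subgraphs that contain $v$.

In both cases,

$$
\sum_{A\in\mathcal A}w(A)\le Cn^2e^{-mn}.
\tag{A1}
$$

In case (a) this follows from Eq. (4.3). In case (b), a winding cluster with at most $Mn$ sites crosses the band $0\le y\le n-1$, starting from one of $Cn$ sites, so Eqs. (4.2) and (4.3) apply.

By Eq. (4.2), we may discard all $A$ with more than $Mn$ sites. Fix a large integer $K$, to be chosen below, and put $N=\lfloor(n-1)/2K\rfloor$. We may assume that $n$ is large enough that $n\le4KN$.

Consider the slabs $2K(i-1)\le y\le2Ki$, with middle lines $y=j_i=(2i-1)K$, for $1\le i\le N$. Every $A\in\mathcal A$ crosses each slab. Call a slab *split* if the sites of $A$ on its middle line do not all belong to one component of the restriction of $A$ to the slab.

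### 1. Many split slabs

In a split slab, one component contains a crossing, and a different component meets the middle line. Since $A$ is connected, the second component reaches the top or bottom of the slab. The slab therefore contains two bond-disjoint occupied paths, of vertical extents $2K$ and $K$.

Suppose that at least $N/2$ slabs are split. Mark the starting site of a crossing in every slab. In $\lceil N/2\rceil$ of the split slabs, also mark the starting site of the second path. This gives $r$ marks, with $N\le r\le2N$. The height of a mark determines its slab and its role.

We count the possible sets of marks. A tour around a spanning tree of $A$, starting at $v$, visits all marks in at most $2Mn$ steps. Thus the marks can be ordered so that the successive graph distances, starting from $v$, satisfy $d_1+\dots+d_r\le2Mn$.

There are at most $\binom{2Mn+r}{r}$ such sequences of distances. For each sequence there are at most $\prod_sC(1+d_s)^2$ choices of sites. By the arithmetic–geometric mean inequality, the number of sets of marks is at most

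$$
\big[C(1+2Mn/r)^3\big]^r\le(CK^3)^{2N}.
$$

The paths can be chosen to use no bond lying along a slab boundary, so the events in different slabs are independent. For given marks, the BK inequality bounds the probability of the paths by $g(2K)^N[2g(K)]^{\lceil N/2\rceil}$. By Eq. (4.3), the total weight of the subgraphs under consideration is at most

$$
(CK)^{8N}e^{-5mKN/2},
\tag{A2}
$$

where $C$ does not depend on $K$. Choose $K$ so that $8\ln(CK)\le mK/4$. Then (A2) is $O(e^{-9mn/8})$.

### 2. Few split slabs

Call a slab *good* if it is not split and contains at most $32MK$ sites of $A$. The slabs contain at most $2Mn\le8MKN$ sites in total, counted with multiplicity. Hence at most $N/4$ of them exceed this bound. If fewer than $N/2$ slabs are split, at least $N/4$ are therefore good. In a good slab, the sites of $A$ on the middle line form a set whose diameter is bounded in terms of $K$.

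Let $\mathcal G\subset\mathcal A$ consist of the subgraphs that have at least $N/4$ good slabs and no break at any $j_i$. We bound its weight by a local modification, in the manner of Kesten's pattern theorem [20].

Because the two half-planes are connected, there are a constant $b$ and connected subgraphs $H^\pm$ of the regions $0<\pm y<b$ with two properties:

- They are invariant under horizontal translation.
- They contain every site on the corresponding side that is adjacent to $\ell_0$.

To construct them, join representatives of these sites, and their translates by $(1,0)$, to one base site by paths in the half-plane. Then take all horizontal translates of these paths. The constant $b$ does not depend on $K$, and we require $K>b$.

In a good slab with middle line $\ell_j$, modify $A$ as follows.

1. Delete the sites of $A$ on $\ell_j$, together with their bonds. Let $U^\pm$ be their former neighbors in $A$ above and below the line.
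2. Choose a site $o'\in\ell_j\cap(o+\mathbb Z^2)$ within a bounded distance of the deleted sites. Add $o'$, one bond going up from it, and one bond going down from it.
3. On each side, add a connected subgraph of $H^\pm+(0,j)$, of bounded size, that contains $U^\pm$ and the end of the new bond.

The new subgraph is connected and has a break at $j$. Any path that used the deleted sites can be rerouted through the added part, within $|y-j|<b$. In case (b) this preserves winding numbers. The new subgraph therefore belongs to $\mathcal A$.

All changes occur within a distance of $o'$ that is bounded in terms of $K$. They do not affect the other middle lines, and modifications in different slabs do not overlap.

For $A\in\mathcal G$ and any set $I$ of its good slabs, let $A_I$ be the result of making this modification in each slab of $I$. There are constants $\epsilon>0$ and $B<\infty$, depending on $K$ but not on $n$, with the following properties.

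- We have $w(A_I)\ge\epsilon^{|I|}w(A)$, since each modification changes a bounded number of factors in Eq. (2.2).
- The subgraph $A_I$ determines $I$ and the sites $o'$, since these are exactly its breaks on the middle lines. It therefore arises from at most $B^{|I|}$ subgraphs $A$.

It follows that

$$
\Big(1+\frac{\epsilon}{B}\Big)^{N/4}\sum_{A\in\mathcal G}w(A)
\le\sum_{A\in\mathcal G}\sum_I\Big(\frac{\epsilon}{B}\Big)^{|I|}w(A)
\le\sum_{A\in\mathcal G}\sum_I\frac{w(A_I)}{B^{|I|}}
\le\sum_{A'\in\mathcal A}w(A').
\tag{A3}
$$

By Eq. (A1), the weight of $\mathcal G$ is $O(e^{-(m+c)n})$. Every cluster counted in the Lemma has more than $Mn$ sites, has at least $N/2$ split slabs, or belongs to $\mathcal G$. Adding the three bounds proves the Lemma.
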